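\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thmintro}{Theorem}
\newtheorem{tm}{Theorem}[section]
\newtheorem{pr}[tm]{Proposition}
\newtheorem{lm}[tm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[tm]{Definition}
\newtheorem{rmk}[tm]{Remark}
\newtheorem{ex}[tm]{Example}
\numberwithin{equation}{section}

\newcommand{\Aone}{{\mathbb{A}^{\!1}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\KMW}{\underline{K}^{\mathrm{MW}}}
\newcommand{\upi}{\underline{\pi}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\cell}{\mathrm{cell}}
\newcommand{\ch}{\mathrm{ch}}
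\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\lra}[1]{\langle #1\rangle}
\newcommand{\defi}[1]{\textsf{#1}}
\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title[Rationality of the $\Aone$-logarithmic zeta function]{A short proof of the rationality of the $\Aone$-logarithmic zeta function of a simple cellular scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bilu, Ho, Srinivasan, Vogt and Wickelgren proved a Grothendieck--Witt valued trace formula for smooth projective simple cellular schemes, and deduced that their $\Aone$-logarithmic zeta functions are dlog rational. We give a short proof of both results over an arbitrary field. Smashing such a scheme with the Milnor--Witt $K$-theory spectrum turns it into its Morel--Sawant cellular complex and leaves traces unchanged, so traces can be computed one degree at a time.
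\end{abstract}
\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The point counts of a smooth projective variety $X$ over $\F_q$ are the coefficients of the logarithmic derivative of its zeta function:
\[
\frac{d}{dt}\log\zeta_X(t)=\sum_{m\geq 1}|X(\F_{q^m})|\,t^{m-1}.
\]
Grothendieck's trace formula writes each coefficient as an alternating sum of traces on \'etale cohomology, after which the rationality of $\zeta_X(t)$ is linear algebra. Bilu, Ho, Srinivasan, Vogt and Wickelgren \cite{BHSVW} introduced a version of this series whose coefficients are virtual bilinear forms. For a class of cellular schemes they proved both a trace formula and a rationality theorem. We give a simpler proof of these two results.

Let $k$ be any field. The suspension spectrum of a smooth projective $k$-scheme $X$ is dualizable in the stable motivic homotopy category $\SH(k)$ \cite{Riou}. An endomorphism $\varphi$ of $X$ therefore has a trace $\Tr(\varphi)$ in the endomorphism ring of the sphere spectrum $\one$, which Morel identified with the Grothendieck--Witt ring $\GW(k)$.

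\begin{df}[{\cite[Section 1]{BHSVW}}]
The \defi{$\Aone$-logarithmic zeta function} of $(X,\varphi)$ is the series
\[
\dlog\zeta^{\Aone}_{X,\varphi}=\sum_{m\geq1}\Tr(\varphi^m)\,t^{m-1}\in\GW(k)[[t]].
\]
For a polynomial $P\in\GW(k)[t]$ with $P(0)=1$, write $\frac{d}{dt}\log P$ for $P'/P$. A series is \defi{dlog rational} if it is a finite $\GW(k)$-linear combination of series of this form.
\end{df}

\subsubsection*{Trace formula and rationality}
The role of \'etale cohomology is played by the cellular complex $C^\cell_*(X)$ of Morel and Sawant \cite{MS}, on which $\varphi$ acts by a chain map $C^\cell_*(\varphi)$ that is well defined up to homotopy. If the cellular structure is \defi{simple}, as it is when the strata are disjoint unions of affine spaces, then each $C^\cell_i(\varphi)$ is a square matrix over $\GW(k)$. These notions are recalled in Section~\ref{sec:cellular}. The following are Theorems 2 and 3 of \cite{BHSVW}; the second is the main theorem of that paper.

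\begin{thmintro}\label{thm:A}
Suppose that $X$ is smooth and projective over a field $k$ and carries a simple cellular structure. For every endomorphism $\varphi$ of $X$ and every chain map representing $C^\cell_*(\varphi)$,
\[
\Tr(\varphi)=\sum_i\lra{-1}^i\Tr\bigl(C^\cell_i(\varphi)\bigr)\quad\text{in }\GW(k).
\]
\end{thmintro}

\begin{thmintro}\label{thm:B}
Under the same hypotheses, and again for every representative,
\[
\dlog\zeta^{\Aone}_{X,\varphi}=\sum_i-\lra{-1}^i\,\frac{d}{dt}\log\det\bigl(1-t\,C^\cell_i(\varphi)\bigr).
\]
In particular, $\dlog\zeta^{\Aone}_{X,\varphi}$ is dlog rational.
\end{thmintro}

\subsubsection*{Overview of the proof}
The proof in \cite{BHSVW} transports the trace along a symmetric monoidal functor that is bijective on endomorphisms of the unit. Most of its length, in Sections 2--5 of that paper, goes into building the functor and its target. The cellular complex is extended to Thom spaces, a K\"unneth formula is proved and checked against the symmetry isomorphisms, and the source and target are replaced by Spanier--Whitehead categories. Duals and coevaluation maps are then written down, and the trace is found by following their signs.

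We keep the idea of transporting the trace, but use a functor that is symmetric monoidal by construction. Let $\K=\tau_{\leq0}\one$ be the truncation of the sphere for the homotopy $t$-structure. It is a commutative ring spectrum, and extension of scalars along $\one\to\K$ does not change traces. We show in Proposition~\ref{pr:comparison} that $\K\wedge X_+$ is the total object of a complex
\[
\cdots\longrightarrow(\K\wedge\Gm^{\wedge2})^{b_2}\longrightarrow(\K\wedge\Gm)^{b_1}\longrightarrow\K^{b_0},
\]
on which $\varphi$ acts by the matrices $C^\cell_i(\varphi)$. The reason is that, by the property which defines $C^\cell_*(\varphi)$, the two objects have the same cohomology. The term in degree $i$ contributes $b_i$ copies of $\K\wedge(\PP^1)^{\wedge i}$, which has Euler characteristic $\lra{-1}^i$, and Theorem~\ref{thm:A} follows by adding up.

None of the constructions listed above is needed, and we take only definitions from \cite{BHSVW}. We use the standard formalism of stable $\infty$-categories, Morel's foundational theorems, and the properties of $C^\cell_*$ that are needed to state Theorem~\ref{thm:A}.

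\subsubsection*{Earlier work}
The model for the argument is the proof of the Lefschetz theorem by Dold and Puppe \cite{DP}, together with the fact that the cellular chains of a CW complex $Y$ represent $H\Z\wedge Y_+$. Proposition~\ref{pr:comparison} is close in spirit to Bondarko's weight complexes \cite{Bondarko}, whose monoidality was established by Aoki \cite{Aoki}. Wickelgren's lectures \cite{Wickelgren} announce joint work with Bachmann which, following Morel--Sawant and Bondarko, extends the cellular complex to non-cellular varieties by means of a left adjoint. We use a partially defined left adjoint in Section~\ref{sec:comparison}, but none of these results. Additivity of traces is a theorem of May \cite{May}; see also \cite{GPS,Ramzi}. The short proof by filtered objects that we include is folklore, and the idea goes back to Illusie \cite[Chapter V]{Illusie}. In a different direction, Liu and Liu \cite{LL} interpret the coefficients $\Tr(\varphi^m)$ as ghost components of a class in topological restriction homology.

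\subsubsection*{Outline of paper}
Section~\ref{sec:prelim} collects what we need about traces and $\K$-modules. Section~\ref{sec:complex} identifies $\K\wedge X_+$ with the cellular complex and proves the trace formula. Section~\ref{sec:rationality} deduces rationality.

\section{Preliminaries}\label{sec:prelim}

\subsection{Categorical preliminaries}

We work with stable $\infty$-categories \cite{HA}. We write $[E,E']$ for the group of homotopy classes of maps and $\End(E)$ for $[E,E]$.

Traces are defined in the homotopy category and have the following formal properties (see \cite{DP,PS}). They are invariant under conjugation by isomorphisms and are preserved by symmetric monoidal functors. The Euler characteristic $\chi(E)=\Tr(\mathrm{id}_E)$ is multiplicative. The trace of an endomorphism of a finite direct sum is the sum of the traces of its diagonal components. In particular, a $b\times b$ matrix $M$ over $\End(\one)$ acts on $E^{b}$ with trace $\chi(E)\Tr(M)$.

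Let $\calC$ be a presentably symmetric monoidal stable $\infty$-category. A \defi{filtered object} is a functor $F\colon(\Z,\leq)\to\calC$, and $\gr_iF$ is the cofiber of $F_{i-1}\to F_i$. We call $F$ \defi{finite} if $F_i=0$ for $i\ll0$ and $\gr_iF=0$ for $i\gg0$. Filtered objects form a symmetric monoidal stable $\infty$-category $\Fil(\calC)$ under Day convolution, and the two functors
\[
\colim,\quad \gr=\textstyle\bigoplus_i\gr_i\colon\quad \Fil(\calC)\longrightarrow\calC
\]
are symmetric monoidal; see \cite[Section 3]{Rotation} or \cite[Section 2]{GP}.

\begin{lm}\label{lm:additivity}
Let $g$ be an endomorphism of a finite filtered object $F$ whose graded pieces are dualizable. Then $\colim F$ is dualizable, and $\Tr(\colim g)=\sum_i\Tr(\gr_ig)$.
\end{lm}

\begin{proof}
For $E\in\calC$, let $E(i)$ be the filtered object that is $0$ in degrees $<i$ and constant with value $E$ in degrees $\geq i$. The functor $E\mapsto E(0)$ is symmetric monoidal and fully faithful, and $E(i)=E(0)\otimes\one(i)$ with $\one(i)$ invertible. So the objects $(\gr_iF)(i)$ are dualizable, and so is $F$, which is a finite iterated extension of them. The trace of $g$ in $\Fil(\calC)$ is an endomorphism of $\one(0)$, hence equals $a(0)$ for some $a\in\End(\one)$. Both $\colim$ and $\gr$ preserve traces and send $a(0)$ to $a$. Thus $\Tr(\colim g)=a=\Tr(\gr g)$.
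\end{proof}

For an additive category $\calB$, let $\Ch^b(\calB)_\infty$ be the $\infty$-category of bounded chain complexes with the chain homotopy equivalences inverted. It is stable, termwise split exact sequences are cofiber sequences in it, and its homotopy classes of maps are the chain homotopy classes, which we denote by $[C,N]_\ch$ \cite[Section 2]{BC}. Total objects of complexes are provided by its universal property \cite[Theorem 7.4.9]{BCKW}: \emph{an additive functor from $\calB$ to a stable $\infty$-category extends, uniquely up to equivalence, to an exact functor on $\Ch^b(\calB)_\infty$.}

\subsection{On the homotopy $t$-structure and Milnor--Witt $K$-theory}

Sheaves and their cohomology are taken on the Nisnevich site of smooth $k$-schemes. An abelian sheaf is \defi{strictly $\Aone$-invariant} if all of its cohomology presheaves are $\Aone$-invariant. We omit $\Sigma^\infty$ from the notation, and we point $\Gm$ at $1$ and $\PP^1$ at $\infty$, so that $\PP^1\simeq\Gm[1]$ in $\SH(k)$. For $E\in\SH(k)$, let $\upi_{p,q}E$ be the sheaf associated with $U\mapsto[\Sigma^{p,q}U_+,E]$. Put
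\[
Z_0=\Z,\qquad Z_i=\KMW_i\quad(i\geq1),
\]
where $\KMW_i$ is the unramified Milnor--Witt $K$-theory sheaf. We use the following results of Morel.

\begin{enumerate}
\item[(M1)] The spectra $\Sigma^{p,q}U_+$, for $U$ smooth and $p\geq q$, generate the connective part of a $t$-structure on $\SH(k)$. A spectrum $E$ is $n$-connective if and only if $\upi_{p,q}E=0$ for $p-q<n$, and $n$-truncated if and only if $\upi_{p,q}E=0$ for $p-q>n$. The sheaves $\upi_{p,q}$ jointly detect equivalences. See \cite[Section 2, especially Theorem 2.3]{Hoyois15}.
\item[(M2)] We have $\End(\one)=\GW(k)$, and the symmetry of $\PP^1\wedge\PP^1$ is multiplication by $\lra{-1}$ \cite[Corollary 6.43 and Lemma 3.43]{Morel12}. The Euler characteristic of an invertible object is the scalar by which the symmetry acts on its square, so $\chi(\PP^1)=\lra{-1}$.
\item[(M3)] The sheaf $Z_i$ is the free strictly $\Aone$-invariant sheaf on the pointed sheaf $\Gm^{\wedge i}$ \cite[Theorem 3.37]{Morel12}. For $i\geq1$, the resulting map $\iota_i\colon Z_i\to\upi_{0,0}(\Gm^{\wedge i})$ is a $\GW(k)$-linear isomorphism \cite{Morel04}. For $i=0$, the map $\iota_0$ is the unit of $\upi_{0,0}(\one)$.
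\end{enumerate}

The reference for (M1) treats every field. Statements (M2) and (M3), and the results of \cite{MS} quoted below, are proved in the references for perfect fields. They extend to all fields by essentially smooth base change; see \cite[Appendix A]{Hoyois15}, \cite[Footnote 1]{Hoyois14} and the conventions of \cite{MS}. Our own arguments make no assumption on $k$.

\subsection{Modules over Milnor--Witt $K$-theory}

By (M1), connective spectra are closed under smash products, and smashing with $\Gm$ is $t$-exact. It follows that $\K=\tau_{\leq0}\one$ is a commutative algebra in $\SH(k)$ \cite[Example 2.2.1.10]{HA}. The free module functor
\[
\K\wedge-\colon\SH(k)\longrightarrow\Mod_\K
\]
is symmetric monoidal. Every Nisnevich cover of $\Spec k$ splits, so $[\one,E]=(\upi_{0,0}E)(k)$ for all $E$. Hence this functor induces an isomorphism
\begin{equation}\label{eq:unit}
\GW(k)=\End(\one)\xrightarrow{\ \sim\ }\End_{\Mod_\K}(\K)=[\one,\K].
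\end{equation}

Give $\Mod_\K$ the $t$-structure generated by the free modules on connective spectra. Since $\K$ is connective, the forgetful functor is $t$-exact. So by (M1), a module that is $n$-connective for all $n$ is zero. Let $\calA$ be the heart of $\Mod_\K$. It contains the modules
\[
\K\{i\}=\K\wedge\Gm^{\wedge i},
\]
which are invertible and have underlying spectra $\tau_{\leq0}(\Gm^{\wedge i})$. For $A\in\calA$ put $\omega A=\upi_{0,0}A$. The map $\iota_i$ of (M3) can then be viewed as a map $Z_i\to\omega\K\{i\}$.

Let $N\mapsto|N|$ be the exact functor $\Ch^b(\calA)_\infty\to\Mod_\K$ that extends the inclusion of $\calA$. It sends the complex $A[n]$ to the module $A[n]$. From now on, maps between $\K$-modules are taken in $\Mod_\K$, and $\HH^*$ denotes hypercohomology.

\begin{lm}\label{lm:hyper}
For $U$ a smooth $k$-scheme and $N$ a bounded complex in $\calA$, there is an isomorphism
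\[
[\K\wedge U_+,|N|]\cong\HH^0(U,\omega N),
\]
natural in $U$ and $N$. In particular, $[\K\wedge U_+,A[n]]\cong H^n(U,\omega A)$ for $A\in\calA$, and $\omega A$ is strictly $\Aone$-invariant.
\end{lm}

\begin{proof}
For a module $E$, let $\Gamma E$ be the sheaf whose value on $U$ is the spectrum of maps from $\K\wedge U_+$ to $E$. Its homotopy sheaves are the $\upi_{p,0}E$. By (M1), for $A\in\calA$ the sheaf $\Gamma A$ is therefore the Eilenberg--Mac\,Lane sheaf $R\Gamma(-,\omega A)$, naturally in $A$. The exact functors $N\mapsto\Gamma|N|$ and $N\mapsto R\Gamma(-,\omega N)$ thus agree on $\calA$, and so they agree on $\Ch^b(\calA)_\infty$.
\end{proof}

\begin{lm}\label{lm:free}
Let $A\in\calA$ and $i\geq0$.
\begin{enumerate}
\item[(a)] We have $[\K\{i\},A[n]]=0$ for $n\neq0$.
\item[(b)] The map $[\K\{i\},A]\to\Hom(Z_i,\omega A)$, $g\mapsto\omega(g)\,\iota_i$, is bijective.
\end{enumerate}
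\end{lm}

\begin{proof}
The module $B=A\wedge\Gm^{\wedge(-i)}$ lies in $\calA$, and Lemma~\ref{lm:hyper} identifies the group in (a) with $H^n(\Spec k,\omega B)$. This vanishes for $n\neq0$. For (b), the space $\Omega^\infty A$ is the discrete sheaf $\omega A$. By adjunction, $[\K\{i\},A]$ is the set of pointed maps of sheaves $\Gm^{\wedge i}\to\omega A$, and by (M3) this set is $\Hom(Z_i,\omega A)$. The bijection is natural in $A$ and sends the identity of $\K\{i\}$ to $\iota_i$, so it is given by the stated formula.
\end{proof}

Taking $A=\K\{i\}$ and using (M3) and \eqref{eq:unit}, we recover the fact that for $i\geq1$ every endomorphism of $Z_i$ is multiplication by a unique element of $\GW(k)$. The endomorphisms of $Z_0$ are the integers, which we also regard as elements of $\GW(k)$. For all $i$, the map $\iota_i$ commutes with these scalars.

\section{The cellular complex of Morel--Sawant as a $\K$-module}\label{sec:complex}

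\subsection{Cellular schemes}\label{sec:cellular}

\begin{df}[{\cite[Definition 2.11]{MS}, \cite[Section 3.1]{BHSVW}}]
A \defi{cellular structure} on a smooth $k$-scheme $X$ is a chain of open subschemes
\[
\emptyset=\Omega_{-1}\subset\Omega_0\subset\cdots\subset\Omega_s=X
\]
such that each reduced stratum $X_i=\Omega_i\smallsetminus\Omega_{i-1}$ is smooth, affine and of pure codimension $i$, and has no higher cohomology with coefficients in any strictly $\Aone$-invariant sheaf. The structure is \defi{simple} if for each $i$ the free strictly $\Aone$-invariant sheaf $H_0^{\Aone}(X_i)$ on $X_i$ is isomorphic to $\Z^{b_i}$ for some integer $b_i\geq0$.
\end{df}

Fix $X$ with a simple cellular structure. Its \defi{cellular complex} $C=C^\cell_*(X)$ has the reduced $\Aone$-homology sheaves $C_i=\widetilde H_i^{\Aone}(\Omega_i/\Omega_{i-1})$ as terms, and the usual boundary maps as differentials. We need only the two properties of $C$ that give meaning to the matrices in Theorem~\ref{thm:A}.

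First, the normal bundles of the strata are trivial, and purity identifies $C_i$ with the tensor product of $Z_i$ and $H_0^{\Aone}(X_i)$ in the category of strictly $\Aone$-invariant sheaves \cite[Lemma 2.13 and Section 2.3]{MS}. We may therefore fix isomorphisms
\[
C_i\cong Z_i^{\,b_i}.
\]
An endomorphism of $C_i$ is then a $b_i\times b_i$ matrix over $\GW(k)$.

Second, there is a canonical class $u\in\HH^0(X,C)$ such that, for every bounded complex $N$ of strictly $\Aone$-invariant sheaves, the map
\begin{equation}\label{eq:universal}
[C,N]_\ch\longrightarrow\HH^0(X,N),\qquad g\longmapsto g_*u,
\end{equation}
is bijective \cite[Proposition 2.37]{MS}. (Morel and Sawant write $\HH^0(X,N)$ as the group of maps from the $\Aone$-chain complex of $X$ to $N$ in the $\Aone$-derived category. They write the left side as maps in the derived category of strictly $\Aone$-invariant sheaves, which is the same group because the $C_i$ are projective.)

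This property is what defines the action of an endomorphism $\varphi$ of $X$, which need not preserve the $\Omega_i$. By \cite[Corollary 2.43]{MS}, a chain map $f\colon C\to C$ \defi{represents} $C^\cell_*(\varphi)$ if
\begin{equation}\label{eq:represent}
f_*u=\varphi^*u.
\end{equation}

\subsection{Comparison with $\K\wedge X_+$}\label{sec:comparison}

Put $\widetilde C_i=\K\{i\}^{b_i}$, and let $\iota\colon C_i\to\omega\widetilde C_i$ be the sum of $b_i$ copies of $\iota_i$. By Lemma~\ref{lm:free}(b), for each homomorphism $g\colon C_i\to C_j$ there is a unique $\tilde g\colon\widetilde C_i\to\widetilde C_j$ with
\[
\omega(\tilde g)\,\iota=\iota\, g.
\]
By uniqueness, $g\mapsto\tilde g$ respects sums and composites. Applying it to the differentials makes $\widetilde C$ a bounded complex in $\calA$, and makes $\iota\colon C\to\omega\widetilde C$ a chain map. Likewise, a chain map $f\colon C\to C$ gives a chain map $\tilde f\colon\widetilde C\to\widetilde C$. Since $\iota_i$ commutes with scalars, $\tilde f_i$ has the same matrix as $f_i$.

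Let
\[
\theta\colon\K\wedge X_+\longrightarrow|\widetilde C|
\]
be the map that corresponds under Lemma~\ref{lm:hyper} to the class $\iota_*u\in\HH^0(X,\omega\widetilde C)$.

\begin{pr}\label{pr:comparison}
The map $\theta$ is an equivalence. If $f$ represents $C^\cell_*(\varphi)$, then $\theta\circ(\K\wedge\varphi)=|\tilde f|\circ\theta$ in the homotopy category of $\Mod_\K$.
\end{pr}

\begin{proof}
The two composites in the second assertion correspond to the classes $\varphi^*\iota_*u$ and $\omega(\tilde f)_*\iota_*u$. These are equal, since by \eqref{eq:represent}
\[
\varphi^*\iota_*u=\iota_*\varphi^*u=\iota_*f_*u=\omega(\tilde f)_*\iota_*u.
\]

For the first assertion, let $A\in\calA$ and $n\in\Z$, and consider
\[
[\widetilde C,A[n]]_\ch\xrightarrow{\ |\cdot|\ }[\,|\widetilde C|,A[n]]\xrightarrow{\ \theta^*\ }[\K\wedge X_+,A[n]]\cong\HH^0(X,\omega A[n]).
\]
The composite sends $g$ to $(\omega(g)\,\iota)_*u$. By Lemma~\ref{lm:free}(b), the map $g\mapsto\omega(g)\,\iota$ identifies the complex $\Hom(\widetilde C,A)$ with $\Hom(C,\omega A)$. So the composite is bijective by \eqref{eq:universal}.

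The first arrow is also bijective for all $n$. With a single term $\widetilde C_i[i]$ in place of $\widetilde C$, this is Lemma~\ref{lm:free}(a) together with the fact that $\calA$ is a full subcategory of $\Mod_\K$. The general case follows from the five lemma, adding one term at a time.

Thus $\theta^*$ is bijective for all $A$ and $n$, and the cofiber $Q$ of $\theta$ satisfies $[Q,A[n]]=0$ for all $A$ and $n$. The source and target of $\theta$ are connective, so $Q$ is connective. If $Q$ is $n$-connective, then $\tau_{\leq n}Q$ has the form $A[n]$, so the truncation map $Q\to\tau_{\leq n}Q$ is zero. This forces $\tau_{\leq n}Q=0$, which means that $Q$ is $(n+1)$-connective. Hence $Q$ is $n$-connective for every $n$, and $Q=0$.
\end{proof}

\subsection{Cellular Grothendieck--Lefschetz trace formula}

Theorem~\ref{thm:A} is the case $m=1$ of the following statement.

\begin{tm}\label{tm:trace}
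Suppose that $X$ is smooth and projective over $k$ and carries a simple cellular structure. Let $\varphi$ be an endomorphism of $X$, and let $f$ be any representative of $C^\cell_*(\varphi)$. Then for all $m\geq1$,
\[
\Tr(\varphi^m)=\sum_{i=0}^s\lra{-1}^i\Tr(f_i^m)\quad\text{in }\GW(k).
\]
\end{tm}

\begin{proof}
The subcomplexes $\widetilde C_{\leq i}$, consisting of the terms in degrees at most $i$, are preserved by the chain map $\tilde f^m$. Applying $|\cdot|$ to them gives a finite filtered object with colimit $|\widetilde C|$, together with an endomorphism whose colimit is $|\tilde f|^m$. Its $i$th graded piece is the dualizable module
\[
\widetilde C_i[i]\simeq\bigl(\K\wedge(\PP^1)^{\wedge i}\bigr)^{b_i},
\]
on which the endomorphism acts by the matrix $f_i^m$. Therefore
\begin{align*}
\Tr(\varphi^m)&=\Tr(\K\wedge\varphi^m)&&\text{(by \eqref{eq:unit})}\\
&=\Tr(|\tilde f|^m)&&\text{(by Proposition~\ref{pr:comparison})}\\
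&=\sum_i\chi(\PP^1)^i\Tr(f_i^m)&&\text{(by Lemma~\ref{lm:additivity})}\\
&=\sum_i\lra{-1}^i\Tr(f_i^m)&&\text{(by (M2)).}\qedhere
\end{align*}
\end{proof}

\section{Rationality of the zeta function}\label{sec:rationality}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $M$ be a square matrix over a commutative ring, and put $P(t)=\det(1-tM)$. Jacobi's formula for the derivative of a determinant gives
\[
P'(t)=-\Tr\bigl(\adj(1-tM)\,M\bigr)=-P(t)\Tr\bigl((1-tM)^{-1}M\bigr),
\]
so that $-\frac{d}{dt}\log P=\sum_{m\geq1}\Tr(M^m)\,t^{m-1}$. Now let $f$ represent $C^\cell_*(\varphi)$, and take $M=f_i$ over $\GW(k)$. By Theorem~\ref{tm:trace},
\[
\dlog\zeta^{\Aone}_{X,\varphi}=\sum_{i=0}^s\lra{-1}^i\sum_{m\geq1}\Tr(f_i^m)\,t^{m-1}=\sum_{i=0}^s-\lra{-1}^i\,\frac{d}{dt}\log\det(1-tf_i).
\]
The sum is finite and each determinant has constant term $1$, so the series is dlog rational.
\end{proof}

\begin{rmk}
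Projectivity was used only to know that $X_+$ is dualizable in $\SH(k)$, so that $\Tr(\varphi)$ is defined. Both theorems therefore hold for every smooth simple cellular scheme with dualizable suspension spectrum, and in particular for the proper ones.
\end{rmk}

\begin{ex}
The individual determinants depend on the representative $f$. The cellular complex of $\PP^2$ is $\KMW_2\xrightarrow{\eta}\KMW_1\xrightarrow{0}\Z$ \cite[Section 2]{MS}. For $a\in k^\times$, multiplication by the symbol $[a]$ is a chain homotopy between the identity and the chain map with $f_0=1$ and $f_1=f_2=1+\eta[a]=\lra{a}$. Theorem~\ref{tm:trace} gives $\chi(\PP^2_+)=1+(\lra{-1}+1)\lra{a}^m$. This equals $2+\lra{-1}$ for all $a$ and $m$, because multiplication by $\lra{a}$ fixes the hyperbolic form.
\end{ex}

\end{document}
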